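# Geodesic diameter, center and two-point queries in polygons with holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a polygon with holes and $n$ vertices. We compute its geodesic diameter in $O(n^{5+\varepsilon})$ expected time and a geodesic center in $\tilde O(n^8)$ expected time. We answer exact two-point shortest path queries in $O(\log n)$ time with $O(n^{6+\varepsilon})$ space. The best previous bounds were $O(n^{7.4+\varepsilon})$, $O(n^{11}\log n)$ and $O(n^{10+\varepsilon})$, respectively. The main tool is a partition of $P\times P$ into $\tilde O(n^2)$ products of triangles, each carrying only $\tilde O(n)$ types of shortest paths.

## 1. Introduction

Let $P$ be a closed connected polygonal region with $n$ vertices, possibly with holes. Let $d(s,t)$ be the length of a shortest path from $s$ to $t$ in $P$. The *diameter* is $\max_{s,t}d(s,t)$. A *center* is a point $s$ minimizing $\mathrm{ecc}(s)=\max_t d(s,t)$.

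Without holes, the basic farthest-point problems are settled. The diameter [HS97] and the center [A+16] take linear time. The $O(n\log\log n+m\log m)$ algorithm of Oh, Barba and Ahn [OBA18] for the farthest-point Voronoi diagram of $m$ sites was improved to the optimal $O(n+m\log m)$ by Barba [B19], and made deterministic by Wang [W21].

With holes, both ends of a diameter can lie in the interior of $P$, and the known bounds are far larger. Mitchell [M00] lists the complexity of the diameter, the center and two-point queries as open problems.

| Problem | Previous bounds | This paper |
|---|---|---|
| Diameter | $O(n^{7.73})$ [BKO13]; $O(n^{7.4+\varepsilon})$ [BMS24] | $O(n^{5+\varepsilon})$ |
| Space for $O(\log n)$-time queries | $O(n^{11})$ [CM99]; $O(n^{10+\varepsilon})$ [BMS24] | $O(n^{6+\varepsilon})$ |
| Center | $O(n^{12+\varepsilon})$ [BKO19]; $O(n^{11}\log n)$ [W18] | $\tilde O(n^8)$ |

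For $O(\log^2 n)$ query time, $O(n^{9+\varepsilon})$ space was known [BMS24]. Wang [W26] recently improved the cases in which a point is restricted to $\partial P$, leaving the general bounds unchanged.

Throughout, $\varepsilon>0$ is an arbitrarily small constant and $\tilde O$ hides polylogarithmic factors. A pair $(s,t)$ is *hidden* if the segment $st$ is not contained in $P$, that is, if $d(s,t)>|st|$.

**Theorem A (structure).** In $O(n^{5+\varepsilon})$ expected time one can compute:

- a subdivision $\mathcal D$ of $P$ into $\tilde O(n)$ triangles;
- for each $\tau\in\mathcal D$, a subdivision $\mathcal D_\tau$ of $P$ into $\tilde O(n)$ triangles;
- for each *box* $\tau\times\tau'$ with $\tau'\in\mathcal D_\tau$, a list of $\tilde O(n)$ constant-complexity functions whose minimum equals $d$ at every hidden pair of the box.

**Theorem B (queries).** For $1\le q\le n$ there is a data structure of size $S=O(n^{6+\varepsilon}/q^3)$ that returns $d(s,t)$ for any $s,t\in P$ in $O(q\log n)$ time. It is built in $O(n^{5+\varepsilon}+S)$ expected time. A shortest path is reported in additional time proportional to its number of edges.

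In particular, $O(n^{3+\varepsilon})$ space suffices for sublinear query time, compared with $O(n^{5+\varepsilon})$ in [CM99].

**Theorem C (diameter).** The diameter, and a pair attaining it, can be computed in $O(n^{5+\varepsilon})$ expected time.

**Theorem D (center).** A center can be computed in $\tilde O(n^8)$ expected time.

**Outline.** Section 3 groups the shortest paths into $\tilde O(n^2)$ *beams*. The region in which a beam can start is complicated, but Section 4 shows that two segments can stand in for it in random sampling. Sampling once for $s$ and once for $t$ gains a factor $\sqrt n$ each time. Section 5 makes this algorithmic. Sections 6–8 prove Theorems B–D. Theorem C also needs a new bound on a union in $\mathbb R^4$. Theorem D uses the earlier sections only to answer distance queries.

## 2. Model and tools

Call a set or function *elementary* if it is semialgebraic of constant complexity. As in the earlier work, we use the real RAM in which operations on $O(1)$ elementary objects take constant time; see [BPR06]. Computing with an *infinitesimal* $\delta$ means answering each test as it would be answered for all sufficiently small $\delta>0$. All algorithms are Las Vegas.

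We use the following results.

**(T1)** $P$ has a triangulation $T$, with Steiner points and $O(n)$ triangles, such that every segment in $P$ meets the interiors of $O(\sqrt n\log n)$ triangles. It can be built in $O(n^2)$ time [HS95].

**(T2)** The shortest path map $\mathrm{SPM}(v)$ of a vertex $v$ has $O(n)$ straight or hyperbolic edges and can be built in $O(n\log n)$ time [HS99]. Each cell is star-shaped about a vertex $u$, its *anchor*, and $d(x,v)=|xu|+d(u,v)$ on the cell.

**(T3)** The lower envelope of $m$ elementary partial bivariate functions can be computed, and divided into elementary cells, in $O(m^{2+\varepsilon})$ time [ASS96].

**(T4)** The region between an upper and a lower envelope of a total of $m$ elementary partial trivariate functions has $O(m^{3+\varepsilon})$ vertices [KS03].

**(T5)** The region below the lower envelope of $m$ elementary trivariate functions has a vertical decomposition into $O(m^{3+\varepsilon})$ elementary cells [AES24].

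From (T3)–(T5) we use only full-dimensional cells and transversal vertices. Their general-position assumptions can therefore be met by an infinitesimal perturbation. We also use the $\varepsilon$-net theorem [HW87].

Whether a pair is hidden can be tested in $O(\log n)$ time with $O(n^3)$ space. For each face, of any dimension, of the line arrangement dual to the vertices of $P$, store the sorted components of the intersection of a corresponding line with $P$.

## 3. Windows and beams

Fix the triangulation $T$ of (T1). A *ray* is a segment $us\subset P$ from a vertex $u$ of $P$ to an interior point $s$ of a triangle of $T$, whose line contains no other vertex of $T$. Apart from $u$, a ray lies in the interior of $P$. Two rays *cross* if they meet transversally at a point interior to both.

The *window* of a ray consists of its *apex* $u$ and the sequence of triangles whose interiors it meets. Ordered by prefix, the windows form a forest of polynomial size. It has $O(n)$ roots, since each root corresponds to a corner of a triangle. A root has at most one child. Every other window enters its last triangle through an *entry side* and has at most two children. It is *branching* if it has two.

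Rays with the same window cross the same edges of $T$. This gives the following fact.

**(W)** Let $\omega$ be a window with apex $u$ and last triangle $\sigma$, and let two of its rays meet its entry side at $\alpha$ and $\beta$. Then the triangle $u\alpha\beta$ lies in $P$ and contains no vertex of $T$ except $u$. Every ray from $u$ that passes through the segment $\alpha\beta$ and ends in $\sigma$ has window $\omega$.

A *route* is a quadruple $(s,u,v,t)$ such that $us$ and $vt$ are rays and
$$d(s',t')=|s'u|+d(u,v)+|vt'|$$
for all $(s',t')$ in a neighborhood of $(s,t)$. We allow $u=v$. We call $us$ the first ray and $vt$ the last ray. The *type* of the route is the pair of their windows.

Reversing a route gives a route. So does replacing either ray by a shorter ray in the same direction, because subpaths of shortest paths are shortest. A ray is *compatible* with a window $\omega'$ if it is the first ray of a route with last window $\omega'$. A window is compatible with $\omega'$ if one of its rays is.

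**Lemma 1.** If a ray of one route crosses a ray of another, the two corresponding shortest paths have no other common point.

*Proof.* Let $z$ be the crossing and $y$ another common point. Replace the part of the first path between $z$ and $y$ by the corresponding part of the second. The result is a shortest path with a corner at the interior point $z$, which is impossible. ∎

**Lemma 2.** Let $\omega_1\ne\omega_2$ be branching windows with the same last triangle $\sigma$ and entry side $e$. There are a child of $\omega_1$ and a child of $\omega_2$ such that every ray of one crosses every ray of the other.

*Proof.* Let $p$ be the corner opposite $e$, and let $u_i$ be the apex of $\omega_i$. The segment $u_ip$ meets $e$ at a point $y_i$, which lies between rays of the two children of $\omega_i$. If $y_1=y_2$, then (W) gives $u_1=u_2$ and then $\omega_1=\omega_2$. So we may name the endpoints of $e$ so that $q_1,y_1,y_2,q_2$ are distinct and in this order.

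Choose the child of $\omega_1$ through $pq_2$ and the child of $\omega_2$ through $pq_1$. Let arbitrary rays of these children leave $\sigma$ at $x_1$ and $x_2$. Seen from $p$, the points $x_2,u_1,u_2,x_1$ appear in this order within an angle less than $\pi$.

By (W), the triangle $pu_1x_1$ does not contain $u_2$. Thus $u_2$ lies behind the segment $u_1x_1$ as seen from $p$. Likewise $u_1$ lies behind $u_2x_2$. The two segments exchange their order between the directions of $u_1$ and $u_2$, so they cross. ∎

We now take a heavy-path decomposition [ST83]. At each branching window, select a child with the smaller number of descendants. The selected children and the roots are *heads*. Every window has $O(\log n)$ heads among its ancestors, itself included, and the nearest one is *its head*. Windows with the same head form a path in the forest and end in distinct triangles.

The *beam* of a route is the pair of heads of its two windows. A beam and the two triangles of $T$ containing $s$ and $t$ determine the type.

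A *fork* is a set of triples $(\omega,a,b)$, where $a$ and $b$ are rays from the apex of the window $\omega$, with the following property: whenever two triples have different windows, a ray of one crosses a ray of the other. The next lemma is a two-ended analogue of the "one angle, one split" rule of Chen and Han [CH90].

**Lemma 3.** For any fork, there are $O(n\log n)$ pairs $(\omega,\eta')$ such that $\eta'$ is a head and some triple $(\omega,a,b)$ of the fork has both $a$ and $b$ compatible with $\eta'$.

*Proof.* Let $S_\omega$ be the set of windows $\omega'$ for which some triple $(\omega,a,b)$ has both rays compatible with $\omega'$. It is closed under taking ancestors.

The sets $S_\omega$ are pairwise disjoint. Otherwise two routes with crossing first rays would both pass through the apex of a common last window, contrary to Lemma 1.

Fix a triangle $\sigma'$ and a side $e'$. We claim that there is at most one pair $(\omega,\omega')$ such that $\omega'$ ends in $\sigma'$, enters through $e'$, and has two children in $S_\omega$.

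Suppose $(\omega_1,\omega'_1)$ and $(\omega_2,\omega'_2)$ are two such pairs. By disjointness, $\omega_1'\ne\omega'_2$. Let $\chi_1,\chi_2$ be their children given by Lemma 2. Choose triples $(\omega_i,a_i,b_i)$ with both rays compatible with $\chi_i$. Each triple gives two routes. Every route from the first triple and every route from the second have crossing last rays.

If $\omega_1=\omega_2$, these routes also share the apex of $\omega_1$. If $\omega_1\ne\omega_2$, two of them also have crossing first rays. That crossing is a different point, since shortest paths are simple. Both cases contradict Lemma 1, proving the claim.

The forests $S_\omega$ thus have $O(n)$ roots and branching nodes in total, and hence $O(n)$ leaves. Each leaf has $O(\log n)$ heads among its ancestors. ∎

**Lemma 4.** Each root is compatible with $O(n\log n)$ heads. There are $O(n^2\log^2n)$ beams.

*Proof.* For a fixed root $\omega$, the triples $(\omega,a,a)$, with $a$ a ray of $\omega$, form a fork. This gives the first statement.

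For a head $\eta'$, let $A_{\eta'}$ be the ancestor-closed set of windows compatible with it. By the first statement, these forests have $O(n^2\log n)$ roots in total.

Fix a triangle and an entry side. Take all triples consisting of a branching window with this last triangle and entry side, together with one ray of each child. By Lemma 2 they form a fork. Applying Lemma 3 to these $O(n)$ forks shows that the forests $A_{\eta'}$ have $O(n^2\log n)$ branching nodes in total.

They therefore contain $O(n^2\log^2 n)$ heads in total. Every beam $(\eta,\eta')$ has $\eta\in A_{\eta'}$. ∎

## 4. The partition

Let $\mathcal Q$ be any set of routes. For each beam occurring in $\mathcal Q$, let $\omega^*$ be the deepest first window among its routes in $\mathcal Q$. If $\omega^*$ is a root, the beam has no guards.

Otherwise, let $u,\sigma^*,e^*$ be the apex, last triangle and entry side of $\omega^*$. Measure *height* in $\sigma^*$ by distance from the line of $e^*$. Consider the starting points of the beam's routes in $\mathcal Q$ with first window $\omega^*$, and let $s^*$ be a highest point of their closure. The two *guards* of the beam are:

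- the segment from $u$ through $s^*$, continued until it leaves $\sigma^*$;
- the cross-section of $\sigma^*$ through $s^*$ parallel to $e^*$.

**Lemma 5.** Let $\tau$ be a triangle contained in a triangle $\sigma$ of $T$. Among the beams with a route of $\mathcal Q$ starting in $\operatorname{int}\tau$, all but $O(n\log n)$ have a guard meeting $\operatorname{int}\tau$.

*Proof.* For each exceptional beam $(\eta,\eta')$, choose such a route, with first ray $a$ and first window $\omega$. The pair $(\omega,\eta')$ determines the beam. At most three roots end in $\sigma$, so by Lemma 4 we may discard the beams for which $\omega$ is a root.

Let $H$ be the convex hull of the chosen starting points. It is a compact subset of $\operatorname{int}\tau$. For each remaining beam define a convex set $K\supset H$ as follows.

1. If $\omega\ne\omega^*$, then $\omega$ is a proper ancestor of $\omega^*$. Put $K=\sigma$.
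2. If $\omega=\omega^*$, then $\operatorname{int}\tau$ misses the second guard and contains a point no higher than it. So $H$ is strictly lower than $s^*$. Let $K$ be the part of $\sigma$ no higher than the highest point of $H$.

Choose a route of the beam with first window $\omega^*$ and starting point very close to $s^*$. Since $us^*$ misses $H$, we may assume that its first ray $b$ misses $H$. We may also assume, in either case, that $b$ passes completely through $K$. Hence $H$ lies strictly on one side of the line of $b$. Both $a$ and $b$ are compatible with $\eta'$.

Divide the beams into twelve classes according to the entry side $e$ of $\omega$, the case above, and the side of $b$ containing $H$. Within a class, $K$ is fixed. By Lemma 3 it suffices to show that the triples $(\omega,a,b)$ of one class form a fork.

Draw $e$ horizontally with $\sigma$ above it, and suppose $H$ is to the left of the rays $b$. Take two triples with different windows and apexes $u_1,u_2$. Their rays $a_i,b_i$ meet $e$ at points $\alpha_i<\beta_i$.

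Suppose the intervals $[\alpha_i,\beta_i]$ are disjoint, say $\beta_1<\alpha_2$. Then $a_2$ enters $K$ to the right of $b_1$ and ends in $H$, to its left. So it crosses $b_1$.

Otherwise, say $\alpha_1\in[\alpha_2,\beta_2]$. By (W), $u_1\ne u_2$, and $u_1$ lies outside the triangle $u_2\alpha_2\beta_2$. The segment $\alpha_1u_1$ must therefore meet $a_2$ or $b_2$. This meeting is a crossing, because the line of a ray contains only one vertex. ∎

Call a subdivision of $P$ into triangles *good* if it refines $T$, has $\tilde O(n)$ triangles, and every segment in $P$ meets the interiors of $\tilde O(\sqrt n)$ of them. It need not be edge-to-edge.

**Lemma 6.** Suppose $m$ beams occur in $\mathcal Q$. The guards of $O(\sqrt n\log n)$ random beams yield a good subdivision. With probability at least $1-n^{-3}$, for each of its triangles, the routes of $\mathcal Q$ starting in its interior belong to $O(m/\sqrt n+n\log n)$ beams.

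*Proof.* Cut $T$ along the sampled guards. Each guard enters $\tilde O(\sqrt n)$ triangles and passes completely through each of them. The guards cross one another $\tilde O(n)$ times. So the resulting faces are convex, with total complexity $\tilde O(n)$, and a segment in $P$ enters $\tilde O(\sqrt n)$ of them.

Triangulate each face by repeatedly cutting off every second corner. A line enters $O(\log n)$ triangles of each face, so the subdivision is good.

By the $\varepsilon$-net theorem, with the stated probability every open triangle that misses the sampled guards meets guards of at most $m/\sqrt n$ beams. Now apply Lemma 5. ∎

We use Lemma 6 in two stages.

1. Apply it to all routes. By Lemma 4, we obtain $\mathcal D$ such that $\tilde O(n^{3/2})$ beams start in the interior of each $\tau\in\mathcal D$.
2. For each $\tau$, apply it to the reversals of the routes starting in $\operatorname{int}\tau$. We obtain $\mathcal D_\tau$ such that $\tilde O(n)$ beams, and hence $\tilde O(n)$ types, occur in the interior of each box.

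**The functions.** Let $\omega$ be a window with apex $u$ and last triangle $\sigma$. If it is not a root, let $I_\omega$ be the smallest closed interval of its entry side containing all points where its rays meet that side. If it is a root, let $I_\omega=\{u\}$. For $s\in\sigma$ put
$$g_\omega(s)=\min_{x\in I_\omega}\bigl(|ux|+|xs|\bigr).$$
This is the length of a path in $P$, and it equals $|us|$ when $us$ is a ray of $\omega$.

The minimizing point $x$, the *foot* of $s$, is either $us\cap I_\omega$ or an endpoint of $I_\omega$. The function $g_\omega$ is elementary, convex and 1-Lipschitz, and its level curves consist of circular arcs. In $\operatorname{int}\sigma$ it is $C^1$, and its gradient is the unit vector from the foot towards $s$.

The *list* of a box contains, for each type $(\omega,\omega')$ occurring in its interior, the function
$$f(s,t)=g_\omega(s)+d(u,v)+g_{\omega'}(t),$$
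where $u,v$ are the two apexes. Always $f\ge d$.

The hidden pairs form a relatively open subset of $P\times P$. They are covered by the finitely many closed sets
$$\{(s,t):\ su,vt\subset P,\ \ d(s,t)=|su|+d(u,v)+|vt|\}.$$
The union of the interiors of these sets is dense among the hidden pairs of any box, and hence so are the endpoint pairs of routes. By continuity, the minimum of the list equals $d$ at every hidden pair of the closed box. This proves Theorem A except for the running time.

## 5. Computing the partition

**Lemma 7.** Let $C\subset P\times P$ be connected. Let $F$ be continuous on $C$, equal to $d$ at its hidden pairs, and greater than $|st|$ throughout $C$. Then either all pairs of $C$ are hidden or none is.

*Proof.* The hidden pairs are open in $C$. They are also closed in $C$, since at a limit of hidden pairs we have $d=F>|st|$. ∎

To *filter* a cell carrying a continuous function $F\ge d$ that equals $d$ at its hidden pairs, remove the set $F=|st|$ and test one point of each remaining component. By Lemma 7 this identifies its hidden pairs. For an elementary cell and function it takes $O(\log n)$ time.

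For a triangle $\tau$, let $\tau^\delta$ be its copy scaled by $1-\delta$ about its centroid, with $\delta$ infinitesimal. The line of a side of $\tau^\delta$ contains no vertex of $T$ and is not the bisector of two vertices.

**Lemma 8.** Given a good subdivision $\mathcal D$ and a good subdivision $\mathcal D_\tau$ for each $\tau\in\mathcal D$, the lists of all boxes can be computed in $O(n^{5+\varepsilon})$ time.

*Proof.* A route in the interior of $\tau\times\tau'$ can be shortened so that its ends lie on sides $e$ of $\tau^\delta$ and $e'$ of $(\tau')^\delta$. Conversely, suppose $d(x,x')=|xu|+d(u,v)+|vx'|$ on an open subset of $e\times e'$, with both segments in $P$. Shortening both segments slightly gives routes. Functions of this form with different $(u,v)$ do not agree on an open subset of $e\times e'$. So it suffices to find those that equal $d$ on such a subset, together with their windows.

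In each map $\mathrm{SPM}(v)$, draw spokes from the anchor of each cell to the vertices of that cell. Each resulting sector has one non-radial side, shared with at most one other sector. Thus a segment changes sector $O(1)$ times between consecutive crossings with spokes. Add a further spoke through each vertex of $T$, running across its sector. There are $O(n)$ spokes per map.

The refined map cuts each side $e$ into *pieces*, on which the anchor and its window are fixed. Each spoke enters $\tilde O(\sqrt n)$ triangles of a good subdivision. So one map creates $\tilde O(n^{3/2})$ pieces on all the shrunken sides of that subdivision.

For each $v$, take each piece $I\subset e$ of its map, with anchor $u$, and each piece $J\subset e'$ of its map with anchor $v$. Consider $|xu|+d(u,v)+|vx'|$ on $I\times J$. On each open cell of their lower envelope, the envelope equals $d$ at the hidden pairs. We compute this envelope in blocks.

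Cut the shrunken sides of $\mathcal D$ into blocks with at most $n$ breakpoints between pieces in their interiors, counted over all $v$. There are $\tilde O(n^{3/2})$ blocks, and each overlaps at most $2n$ pieces.

Fix a block belonging to $\tau$. Over all shrunken sides $e'$ of $\mathcal D_\tau$, it is involved in $\tilde O(n^{5/2})$ functions. Any point of a side $e'$ is interior to the interval $J$ of at most $2n$ of them. These sides can therefore be cut into $\tilde O(n^{3/2})$ blocks, each involved in $O(n)$ of the functions.

In total there are $\tilde O(n^3)$ pairs of blocks, each with $O(n)$ functions. Apply (T3) to each pair and filter the open cells. ∎

Lemma 8 for $(T,T)$ lists the beams and their windows $\omega^*$ in stage 1. For $(\mathcal D,T)$ it does the same in stage 2. It remains to find $s^*$, which is needed only for the sampled beams.

**Lemma 9.** In either stage, given these lists, the guards of one of the $m$ beams can be computed in $O(m^{2+\varepsilon}\log n)$ time.

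*Proof.* We may restrict to routes ending in the interior of one triangle $\kappa$, with one last window $\omega'$. In stage 2, $\kappa=\tau$. In stage 1, shorten the last ray to its head and let $\kappa$ be the last triangle of that head.

The list $L$ of $\sigma^*\times\kappa$ has at most $m$ functions. Let $f\in L$ have type $(\omega^*,\omega')$. By further shortening, restrict $t$ to the points on the sides of $\kappa^\delta$ in the wedge swept by the rays of $\omega'$.

For $x\in I_{\omega^*}$, let $s(x,\lambda)$ be the point at distance $\lambda\ge0$ beyond $x$ on the half-line from $u$. Along this half-line $f$ grows at unit speed. So $f'-f$ is nonincreasing in $\lambda$ for each $f'\in L$. Let $\lambda_{f'}(x,t)$ be the largest $\lambda$ for which $s(x,\lambda)\in\sigma^*$ and $f\le f'$, or $-1$ if there is none.

Then $f$ is minimal in $L$ exactly when
$$0\le\lambda\le\min_{f'\in L}\lambda_{f'}(x,t).$$
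The right side is a bivariate envelope. Use (T3) to divide this region into elementary cells, and filter the three-dimensional ones. By the shortening argument of Lemma 8, the surviving points $s$ have the same closure as the starting points of routes of this type ending in $\kappa^\delta$. Take a highest point of this closure and let $\delta\to0$. ∎

The guards cost $\tilde O(\sqrt n)\cdot n^{4+\varepsilon}$ in stage 1 and $\tilde O(n^{3/2})\cdot n^{3+\varepsilon}$ in stage 2. A final application of Lemma 8 gives the lists. After each stage we check the bound of Lemma 6 against the computed lists, and resample if it fails. This proves **Theorem A**. ∎

## 6. Two-point queries

**Lemma 10.** Any $N$ functions from one list can be preprocessed in $O(N^{4+\varepsilon})$ expected time and space so that their minimum at a point of the box is found in $O(\log N)$ time.

*Proof.* Take a random sample $R$ of large constant size $\rho$, and fix $f\in R$ with first window $\omega$. The last triangle of $\omega$ is swept by an elementary one-parameter family of segments along which $g_\omega$ grows at unit speed. These are the continuations of the segments from $u$ through $I_\omega$, and the fans at the endpoints of $I_\omega$. For a root, they are the segments from $u$.

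Write $s=s(\theta,\lambda)$, where $\theta$ selects a segment and $\lambda$ is length along it. As in Lemma 9, the set where $f$ is minimal in $R$ is given by
$$0\le\lambda\le\min_{f'\in R}\lambda_{f'}(\theta,t).$$
These functions are trivariate. Applying (T5) for each $f\in R$ covers the box by $O(\rho^{4+\varepsilon})$ elementary sets $C$, each with a function $f_C$ that is minimal in $R$ throughout $C$.

By the $\varepsilon$-net theorem, after $O(1)$ expected attempts, each $C$ has only $O(N\log\rho/\rho)$ functions that are smaller than $f_C$ somewhere on $C$. Recurse on each such set of functions. For large enough $\rho$, and after rescaling $\varepsilon$, the total cost is $O(N^{4+\varepsilon})$.

A query descends through sets $C$ containing the query point. It returns the least value among the functions $f_C$ encountered and the $O(1)$ functions at the leaf. ∎

Split each list into $q$ groups and apply Lemma 10 to each group. The space is $\tilde O(n^2)\cdot q\cdot \tilde O(n/q)^{4+\varepsilon}$.

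Given $(s,t)$, return $|st|$ if the pair is not hidden. Otherwise locate $s$ in $\mathcal D$ and $t$ in $\mathcal D_\tau$, and query the $q$ groups of that box. The minimizing function gives the feet and the vertices $u,v$. Stored shortest path trees give the rest of the path. This proves **Theorem B**. ∎

**Corollary 11.** The supremum of $d$ over the hidden pairs of one box, and a pair attaining it, can be found in $O(n^{4+\varepsilon})$ expected time.

*Proof.* For each leaf of the structure for the whole list, intersect the $O(\log n)$ sets $C$ leading to it. On this intersection, the minimum of the list is the minimum of $O(\log n)$ known functions. A cylindrical algebraic decomposition has polylogarithmic size. Filter its cells and maximize over the closures of the surviving parts, in polylogarithmic time per leaf. ∎

## 7. The diameter

Fix functions $f_1,\dots,f_m$ from the list of a box $\tau\times\tau'\subset\sigma\times\sigma'$, where $\sigma,\sigma'\in T$. Fix also real thresholds $r_1,\dots,r_m$. A *vertex* of this family is an interior point of the box where four equalities $f_i=r_i$ hold with linearly independent gradients, and $f_j>r_j$ for all other $j$.

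The trivial bound on the number of vertices is $O(m^4)$. We prove $O(m^{3+\varepsilon})$. The idea of choosing a direction in which a union becomes a region between two envelopes comes from work on round objects [AEKS06]. Our sets need not be round, so a separate argument is required.

### 7.1 Counting vertices

Write $g_i(s)$ for the first term of $f_i$. Call $f_i$ *flat* on a convex set $Q\subset\operatorname{int}\tau$ if the directions of $\nabla g_i$ on $Q$ lie in an arc of length $\gamma=\pi/24$.

**Lemma 12.** There are $O(m^{3+\varepsilon})$ vertices with $s\in Q$ at which at least three defining functions are flat on $Q$.

*Proof.* Fix a unit vector $\ell\in\mathbb R^2$ and regard $(\ell,0)$ as the upward direction in $\mathbb R^4$. Let $K_i$ be the convex set $\{f_i\le r_i\}\subset\sigma\times\sigma'$. Define the *floor* of $f_i$ as follows.

- If $\langle\nabla g_i,\ell\rangle>0$ throughout $Q$, it is the whole upper boundary of $K_i$.
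- Otherwise it consists of the points $z$ of that upper boundary for which $K_i$ contains every point of $\sigma\times\sigma'$ vertically below $z$.

Define *ceilings* in the same way using $-\ell$. All are graphs of elementary partial trivariate functions, whatever the complexity of $Q$.

Every vertex with $s\in Q$ lies on or above every floor. For the first kind this follows from convexity. For the second kind, interior points strictly below the floor have $f_i<r_i$, since $g_i$ is convex and constant on no segment. Similarly, the vertex lies on or below every ceiling.

By (T4), it now suffices to show the following. For each vertex in question, one of 64 fixed, equally spaced directions $\ell$ places it in the relative interior of a floor or ceiling of each of its four defining functions.

Set aside three flat defining functions, and let $x$ be the foot of $s$ for the fourth. It lies on a side of $\sigma$. Consider the disk with center $x$ and radius $|xs|$, and its diameter along the line of that side. By Thales' theorem, this diameter subtends a right angle at $s$. If $-\ell$ points from $s$ to the interior of the diameter, then the half-line from $s$ in direction $-\ell$ stays in the disk until it leaves $\sigma$. The vertex then lies on the floor of the fourth function. This allows an open arc of directions of length $\pi/2$.

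For each flat function, exclude the directions within $\gamma$ of a perpendicular to its gradient at $s$. For all other $\ell$, its directional derivative has a fixed nonzero sign on $Q$, so the vertex lies on its floor or ceiling.

We have removed at most three arcs of length $\pi/12$. An open arc of length at least $\pi/16$ remains, and it contains one of the 64 directions. All conditions used are open, so they also hold near the vertex. ∎

The next lemma adapts the separation argument used for approximate Voronoi diagrams [AM02].

**Lemma 13.** Let $S$ be a multiset of $k$ points and let $\rho\ge2$. The plane minus $S$ can be covered by $O(\rho\log\rho)$ convex sets, each of which subtends an angle at most $\gamma/3$ at all but $k/\rho$ points of $S$.

*Proof.* Let $Z\subset S$ be a $(1/\rho)$-net for disks and annuli, of size $O(\rho\log\rho)$. Let $A$ be a large absolute constant. For $s\notin S$, put $h=\operatorname{dist}(s,Z)$, and let $Y$ be the set of points of $Z$ within distance $10Ah$ of $s$.

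*Case 1: $\operatorname{diam}Y<h/(10A)$.* Put $\lambda_1=\operatorname{diam}Y$ and $\lambda_2=\operatorname{dist}(Y,Z\setminus Y)$, which may be infinite. Then $\lambda_2>8Ah>2\lambda_1$. Subsets of $Z$ with $\lambda_2>2\lambda_1$ are pairwise nested or disjoint, so there are $O(|Z|)$ of them.

Fix a point $z$ in each such subset $Y$. Our point $s$ lies in the ring
$$10A\lambda_1<|sz|<\lambda_2/(4A).$$
Cover this ring by $O(1)$ convex truncated cones with apex $z$ and angle $1/A$, all lying between radii $A\lambda_1$ and $\lambda_2/A$. Each subtends an angle $O(1/A)$ at every point outside the open annulus with radii $\lambda_1,\lambda_2$. That annulus misses $Z$, so it contains at most $k/\rho$ points of $S$.

*Case 2: $\operatorname{diam}Y\ge h/(10A)$.* Two points of $Z$ within distance $O(h)$ of $s$ are at distance $\Theta(h)$ from each other. A well-separated pair decomposition [CK95] gives $O(|Z|)$ disks such that every pair $y\neq y'$ in $Z$ lies in one of radius $\Theta(|yy'|)$. So $s$ is within distance $O(R)$ of one of these disks whose radius is $R=\Theta(h)$.

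Cover each such neighborhood by $O(1)$ disks of radius $cR$, for a small constant $c$. Keep those whose $A$-fold enlargement misses $Z$. The point $s$ is covered. Each kept disk subtends an angle $O(1/A)$ at all points outside its enlargement, and the enlargement contains at most $k/\rho$ points of $S$. ∎

**Lemma 14.** The family has $O(m^{3+\varepsilon})$ vertices.

*Proof.* The *sites* of $f_i$ are the apex of its first window $\omega$ and the endpoints of $I_\omega$. None lies in $\operatorname{int}\tau$. The gradient of $g_i$ is continuous and always points directly away from a site. So $f_i$ is flat on any convex set that subtends an angle at most $\gamma/3$ at each of its sites.

Build a tree of convex regions. The root is $\operatorname{int}\tau$, with all sites marked. At a node with $k>0$ marked sites, apply Lemma 13 to those sites. The children are the intersections of the covering sets with the node's region. In each child, only the at most $k/\rho$ exceptional sites remain marked. A function with no marked site is flat on the region.

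The depth is at most $1+\log_\rho(3m)$, and the total number of marks grows by a factor $O(\log\rho)$ per level. For a large constant $\rho$, the sum of $k$ over all nodes is therefore $O(m^{1+\varepsilon})$.

For a vertex $(s,t)$, follow a root-to-leaf path of regions containing $s$. Charge the vertex to the last node at which at least two of its defining functions have marked sites. On the next region, at least three of them are flat.

At a node with $k$ marks, split all $m$ functions into $O(m/k)$ groups of size at most $k$. Every vertex charged there is also a vertex of a subfamily consisting of two groups and the functions with marked sites. Apply Lemma 12 to each such subfamily and each of the $O(1)$ children. The charge is
$$O\bigl((m/k)^2k^{3+\varepsilon}\bigr)=O(m^{2+\varepsilon}k).$$
Summing over the nodes and rescaling $\varepsilon$ proves the lemma. ∎

### 7.2 The algorithm

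**Lemma 15.** Let $r$ be at least the Euclidean diameter of $P$. In $O(n^{3+\varepsilon})$ expected time one can decide whether a given box contains a pair with $d(s,t)>r$.

*Proof.* Let the list have $N=\tilde O(n)$ functions. Shrink the box infinitesimally, and put $r_i=r+\delta_i$ with successively smaller infinitesimals $\delta_i$. By the semialgebraic Sard theorem, the surfaces $\Sigma_i=\{f_i=r_i\}$ meet one another and the faces of the box transversally.

Let $X$ be the subset of the box where $f_i\ge r_i$ for all $i$. The answer is yes exactly when $X$ contains a hidden pair. By Lemma 7 it suffices to test one point of each component of $X$.

A component of $X$ is the whole box, or contains a component of some $\Sigma_i$, or contains a component of some $X_{ij}=X\cap\Sigma_i\cap\Sigma_j$. Indeed, if no point of the component satisfies two equalities, its intersection with each $\Sigma_i$ is open and closed in $\Sigma_i$. The first two cases give $O(N)$ points to check directly.

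We compute each $X_{ij}$ separately, in the manner of [AAS97]. Divide the elementary surface $\Sigma_i\cap\Sigma_j$ into $O(1)$ parts that project homeomorphically into a plane. Order the other constraints randomly. Intersect them by balanced divide and conquer, merging with a plane sweep. Every crossing of two merged boundaries is a vertex of the merged region. Up to a logarithmic factor, the time is therefore the total complexity of the intermediate regions.

For a set $G$ of $k$ constraints, this complexity is proportional to $k$ plus the number of vertices of $G\cup\{f_i,f_j\}$ that lie on $\Sigma_i\cap\Sigma_j$. Each vertex lies on six such intersections. By Lemma 14, for random $G$ the expected count, summed over all $i<j$, is at most
$$\binom N2\cdot\frac{6\cdot O((k+2)^{3+\varepsilon})}{\binom{k+2}2}=O(N^2k^{1+\varepsilon}).$$
A level of the recursion has $O(N/k)$ sets of size about $k$, so the total is $\tilde O(N^{3+\varepsilon})$. Finally, test one point of every face, edge and vertex of every $X_{ij}$. ∎

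We finish with a standard random-order argument (see [C99]). Start with the largest geodesic distance $r$ between two vertices of $P$. It is at least the Euclidean diameter. Process the $\tilde O(n^2)$ boxes in random order. Apply Lemma 15 to each, and when the answer is yes, update $r$ using Corollary 11.

The $j$th box causes an update with probability at most $1/j$. The expected time after Theorem A is thus
$$\tilde O(n^2)\cdot O(n^{3+\varepsilon})+O(\log n)\cdot O(n^{4+\varepsilon}).$$
This proves **Theorem C**. ∎

## 8. The center

Following [BMS24], divide $P$ into $\tilde O(n^2)$ elementary cells whose interiors each meet $O(n)$ of the $O(n^2)$ edges of the maps $\mathrm{SPM}(v)$. With high probability, the vertical decomposition of $\partial P$ and $O(n\log n)$ random map edges has this property.

Fix a closed cell $\Delta$. We compute $r_\Delta=\min_{s\in\Delta}\mathrm{ecc}(s)$ in $\tilde O(n^6)$ time, using Theorem B with $q=1$.

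**Witnesses.** There are $O(n)$ pairs $(u,v)$ for which the cell of $u$ in $\mathrm{SPM}(v)$ meets $\operatorname{int}\Delta$. Given $s\in\operatorname{int}\Delta$ and a real $r$, consider the following $O(n)$ *curves*:

- for each such pair, the circle about $v$ of radius $\bigl|r-|su|-d(u,v)\bigr|$;
- the circle about $s$ of radius $|r|$;
- the lines supporting the edges of $P$.

Every point $t$ with $d(s,t)=r$ lies on one of the circles, as one sees from the last vertex of a shortest path to $t$. Hence the condition "$t\in P$ and $d(s,t)>r$" is constant on each open face of the arrangement of the curves. It holds on some face, necessarily bounded, exactly when $\mathrm{ecc}(s)>r$.

Offset each curve by $\pm\delta$. The *candidates* are the isolated intersection points of two offset curves, and the leftmost and rightmost points of the offset circles. They are given by $O(n^2)$ elementary partial functions $t_c(s,r,\delta)$. For small $\delta>0$, every bounded face contains a candidate: take its lexicographically smallest point at distance at least $\delta$ from all the curves.

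A candidate *succeeds* if it lies on none of the original curves, lies in $P$, and has distance greater than $r$ from $s$. Let $Y_c$ be the set of $(s,r)$ at which $c$ succeeds for all sufficiently small $\delta$. Success is a semialgebraic condition, and there are finitely many candidates. Therefore
$$\{(s,r):\ s\in\operatorname{int}\Delta,\ \mathrm{ecc}(s)>r\}=\bigcup_cY_c.$$

**Lemma 16.** For each $c$ one can compute $O(n)$ nonzero polynomials of bounded degree in $(s,r)$ with the following property. Membership in $Y_c$ is constant on every connected subset of $\operatorname{int}\Delta\times\mathbb R$ that avoids their zeros.

*Proof.* For each curve, take a cylindrical decomposition of $(s,r,\delta)$-space, with $\delta$ as the last variable. Adapt it to the plane $\delta=0$, to the domain and continuity of $t_c$, and to the incidence of $t_c$ with the curve. Its projection gives $O(1)$ nonzero polynomials in $(s,r)$.

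Over a connected set avoiding the zeros for all curves, the lowest bands above $\delta=0$ intersect in a connected band $0<\delta<\delta_0(s,r)$. On this band, $t_c$ is always undefined, or always lies on some curve, or is continuous and avoids all curves. In the first two cases it never succeeds. In the last case it cannot cross $\partial P$, and $d(s,t_c)-r$ cannot vanish. So success is constant on the band. ∎

**Deciding whether $r_\Delta\le r$.** Increase $r$ infinitesimally. The answer is yes exactly when the sets $Y_c$ leave an open part of $\Delta$ uncovered at this level.

For each $c$, build the planar arrangement of its $O(n)$ polynomials within $\Delta$. Label each of its $O(n^2)$ faces by testing one point, using $O(n)$ incidence tests and one distance query. Then overlay all $O(n^3)$ zero sets. Traverse the overlay while maintaining the number of sets $Y_c$ that contain the current face. Each zero set is cut into $O(n^3)$ edges, so the total time is $\tilde O(n^6)$.

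**Finding $r_\Delta$.** Write $s=(s_1,s_2)$, and add the polynomials defining $\Delta$ to the $O(n^3)$ polynomials above. One projection step of cylindrical decomposition eliminates $s_2$ and gives $O(n^6)$ bounded-degree polynomials in $(s_1,r)$. Their real roots in $s_1$ are $O(n^6)$ elementary functions of $r$.

A binary search with the decision procedure confines $r_\Delta$ to an interval in whose interior these roots are continuous and constant in number. Now sort them by parametric search [Me83], using a sorting network of polylogarithmic depth. Each comparison changes its outcome at $O(1)$ values of $r$. This takes $\tilde O(n^6)$ time, including polylogarithmically many decisions. It yields $r_1<r_\Delta\le r_2$ such that the order of the roots is fixed on $(r_1,r_2)$.

Over this open interval, every full-dimensional cell of the cylindrical decomposition of $\Delta\times\mathbb R$ projects onto the whole interval. By Lemma 16, each such cell is contained in $\bigcup_c Y_c$ or disjoint from it. If $r_\Delta<r_2$, some cell would be disjoint from it. That cell would contain a point with $\mathrm{ecc}(s)\le r<r_\Delta$, which is impossible. Thus $r_\Delta=r_2$.

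To obtain a minimizer, run the decision procedure at $r_\Delta$, take a point of an uncovered face, and let the infinitesimal tend to zero. Taking the best of the $\tilde O(n^2)$ cells proves **Theorem D**. ∎
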